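\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\vep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\cJ}{\mathcal J}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fj}{\mathfrak j}

\title[Counting optimal destabilizing subvarieties]{Counting optimal destabilizing subvarieties for the J-equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When the J-equation on a compact K\"ahler manifold has no smooth solution, its optimal destabilizing subvarieties are known to be finite in number. We bound their number and their total degree, in every dimension and codimension. The bound is the volume of the suitably scaled K\"ahler class, times an explicit power of a nef threshold, times a constant depending only on the dimension. The linear dependence on the volume is optimal. We also show that the Picard number bound for divisors has no analogue in any higher codimension: for instance, a single threefold can carry arbitrarily many optimal destabilizing curves.
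\end{abstract}

\maketitle

\section{Introduction}

\noindent Fix a connected compact K\"ahler manifold $X$ of dimension $n\geq2$, two K\"ahler classes $\al,\be$, and a K\"ahler form $\chi\in\be$. Donaldson's J-equation \cite{Don} is the problem of finding a K\"ahler form $\Omega\in\al$ with
\[
\tr_\Omega\chi=c,\qquad c:=n\frac{\be\cdot\al^{n-1}}{\al^n}.
\]
Its solvability is governed by the slopes
\[
\mu(V):=p\,\frac{\be\cdot\al^{p-1}\cdot V}{\al^p\cdot V},\qquad p=\dim V\geq 1,
\]
of irreducible subvarieties. Song and Weinkove \cite{SW} reduced the equation to the existence of a subsolution. Lejmi and Sz\'ekelyhidi \cite{LS} predicted that it is solvable exactly when $\mu(V)<c$ for all $V\subsetneq X$. This was proved in a uniform form by G.~Chen \cite{Che}, and in general by Song \cite{So}.

The strongest obstruction is measured by the threshold of \cite{SD},
\[
\Gamma=\Gamma^{\mathrm{pp}}_\be(\al):=\inf_{V\subsetneq X}\frac{c-\mu(V)}{n-\dim V}.
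\]
A subvariety attaining the infimum is called \emph{optimal}, and \emph{optimal destabilizing} if in addition $\Gamma\leq0$. Khalid and Sj\"ostr\"om Dyrefelt proved that the optimal destabilizers are finite in number on surfaces \cite{KSD1}, and in higher dimensions under positivity assumptions \cite{KSD2}. Sivaram and Sj\"ostr\"om Dyrefelt \cite{SSD} removed these assumptions for curves and divisors. J.~Liu treated threefolds \cite{Liu1}, and then the general case \cite{Liu2}.

The next question is how many there are. Curves on surfaces \cite{KSD1}, and more generally divisors \cite{FZ}, number at most the Picard number of $X$. One would hope for a bound depending only on $X$ in every codimension. We show that this is false, and we find the correct order of growth.

\subsection{A bound for the number and the degree of optimal subvarieties}

Rescaling $\al$ or $\be$ does not change the optimal subvarieties, so a bound in terms of volume requires a choice of scale.

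\begin{defn}\label{def:large}
A K\"ahler form $\omega_0$ has \emph{unit scale} if every point is the centre of a holomorphic chart $z$ onto the ball of radius $4$ in $\mathbb C^n$ on which $\frac12dd^c|z|^2\leq\omega_0\leq2dd^c|z|^2$. A K\"ahler class $\al$ is \emph{large} if one of the following holds:
\begin{enumerate}
\item[(a)] $\al-[\omega_0]$ is K\"ahler for some $\omega_0$ of unit scale;
\item[(b)] $\al=c_1(L)$, where $L$ is very ample and $L-K_X$ is nef.
\end{enumerate}
\end{defn}

\noindent Every sufficiently large multiple of a K\"ahler class satisfies (a). Let $s:=\sup\{t:\be-t\al\text{ is nef}\}$, so that $0<s\leq c/n$. When $\Gamma<s$, consider the scale-invariant number
\[
\sigma:=\frac{s-\Gamma}{c-n\Gamma}\in(0,1/n].
\]
If $\Gamma\leq0$, then $\Gamma<s$ automatically, and $\sigma\geq s/c$.

\begin{thm}\label{thm:main}
There is a constant $C_n$, depending only on $n$, with the following property. Let $\al,\be$ be K\"ahler classes on a compact K\"ahler $n$-fold, with $\al$ large and $\Gamma<s$. Let $1\leq p\leq n-1$ and $q=n-p$. Then
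\begin{equation}\label{eq:main}
\sum_{\substack{V\ \mathrm{optimal}\\ \dim V=p}}\al^p\cdot V\ \leq\ \bigl(C_n\,\sigma^{1-n}\bigr)^{q(q+1)/2}\,\al^n .
\end{equation}
The number of $p$-dimensional optimal subvarieties satisfies the same bound.
\end{thm}

\noindent The sum includes optimal subvarieties lying inside larger ones. In case (b), the right-hand side involves only $n$, $p$, $L^n$ and $\sigma$. The hypothesis $\Gamma<s$ cannot be weakened to $\Gamma\leq s$, since for $\al=\be$ every proper subvariety is optimal. The theorem also makes the criterion of Chen and Song effective.

\begin{cor}\label{cor:effective}
Let $\al$ be large. The J-equation is solvable if and only if $\mu(V)<c$ for every proper subvariety $V$ whose dimension $p$ and codimension $q$ satisfy
\[
\al^p\cdot V\leq\bigl(C_n(c/s)^{n-1}\bigr)^{q(q+1)/2}\al^n.
\]
\end{cor}

\subsection{Sharpness, and failure of a Picard number bound}

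\begin{thm}\label{thm:sharp}
There are examples of each of the following kinds, all with $\Gamma=0$.
\begin{enumerate}
\item For $1\leq p\leq n-2$, a \emph{fixed} projective $n$-fold and K\"ahler pairs $(\al_k,\be_k)$ on it, with $\sigma\geq1/(n+1)$, having at least $k^2$ optimal subvarieties of dimension $p$.
\item For $1\leq p\leq n-1$, projective $n$-folds $X_k$ and pairs $(\al_k,\be_k)$, with $\al_k$ large, $\sigma\geq1/(n+1)$ and $\al_k^n\to\infty$, having at least $c_0\al_k^n$ optimal subvarieties of dimension $p$.
\item A fixed K3 surface with a fixed class $\al$, and classes $\be_k$ with optimal curves $R_k$, such that $\al\cdot R_k\to\infty$ and $\al\cdot R_k\geq c_0\,\sigma_k^{-1/2}$.
\end{enumerate}
Here $c_0>0$ is independent of $k$.
\end{thm}

\noindent By (1), no invariant of $X$ bounds the count in any codimension $q\geq2$. By (2), the linear dependence on $\al^n$ in Theorem~\ref{thm:main} is optimal for all $n$ and $p$. By (3), a negative power of $\sigma$ is needed in \eqref{eq:main}. We do not determine the best power: on surfaces our results place it between $\sigma^{-1/2}$ and $\sigma^{-1}$.

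\subsection{Comparison with earlier work}

The closest result is Liu's finiteness theorem \cite{Liu2}. Analytic descriptions of the union of the optimal subvarieties, and extensions to other Hessian equations, are given in \cite{FM,FLZZ2}. As far as we know, no bound on the number in codimension at least two was previously available. The proof of Theorem~\ref{thm:main} does not use finiteness, and so also reproves it.

From \cite{SSD} we take the idea of trapping the optimal subvarieties in a Lelong level set of a current with a strict cone margin. From \cite{Liu2} we take the idea of repeating this on resolutions of subvarieties. In those arguments the margin and the Lelong level depend on the resolution, over which there is no control. Our main new step, Proposition~\ref{prop:lelong}, bounds the Lelong numbers from below on a singular subvariety in terms of $\sigma$ and the complexity of its equations alone.

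The other tools are adapted from the following sources. The margin is obtained by Lamari's duality \cite{Lam}, used as in \cite{Chi,Pop}; see \cite{FLZZ1,CLNQ} for versions for Hessian equations. We glue Bergman kernels as in \cite{Dem92}, and cut down log canonical centres as in \cite{AS}. The final induction is the one devised by Amoroso and Viada \cite{AV} for small points on tori.

\subsection{Use of AI} This paper was written by an AI system.

\section{Preliminaries}

\noindent We write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, and normalize Lelong numbers by $\nu(\log|z|^2,0)=1$. Subvarieties are irreducible and reduced. The letter $C$ denotes constants depending \emph{only on $n$}. The constants $C',c'>0$, and those implicit in $O(1)$ and $o(1)$, may depend on all the data. They do not enter the final estimate.

\subsection{Normalization}

Replacing $\be$ by $\be+t\al$ adds $t\dim V$ to $\mu(V)$, and adds $t$ to both $\Gamma$ and $s$. So we may replace $\be$ by the K\"ahler class $(\be-\Gamma\al)/(c-n\Gamma)$ without changing the optimal subvarieties. Throughout the proof of Theorem~\ref{thm:main} we therefore assume
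\begin{equation}\label{eq:norm}
\mu(X)=1,\qquad \mu(V)\leq1\ \text{ for all }V,\qquad \be-\sigma\al\ \text{ is nef}.
\end{equation}
The optimal subvarieties are then the proper ones with $\mu(V)=1$. Fix a K\"ahler form $\omega\in\al$. In case (a) we choose $\omega\geq\omega_0$, and in case (b) we choose a Fubini--Study form.

\subsection{Resolutions}\label{sub:res}

For a subvariety $W$, let $\pi:\widetilde X\to X$ be an embedded resolution which is an isomorphism outside $E=\pi^{-1}(\operatorname{Sing}W)$. Let $Y$ be the strict transform of $W$. There are a K\"ahler form $\eta$ and a quasi-psh function $e$ on $\widetilde X$ such that $e$ is smooth outside $E$, tends to $-\infty$ along $E$, and
\[
\pi^*\omega+dd^ce=\eta+[E']
\]
for an effective real divisor $E'$ supported on $E$. If $W$ is smooth, we take $\pi=\mathrm{id}$, $\eta=\omega$ and $e=0$. We identify $W_\reg$ with $Y\setminus E$.

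\subsection{The twisted J-equation}

For positive $(1,1)$-forms $A,\chi$ in dimension $m$, let $P_\chi(A)$ be the maximum of $\tr_{A|_\Pi}(\chi|_\Pi)$ over complex hyperplanes $\Pi$. It is the sum of the $m-1$ largest eigenvalues of $\chi$ relative to $A$. As a function of $A$ it is convex, decreasing, and homogeneous of degree $-1$.

\begin{thm}[{\cite[Theorems 1.11 and 1.14]{Che}}]\label{thm:chen}
Let $\theta,\chi$ be K\"ahler forms on a compact $m$-fold. Let $f>-1/(2m)$ be smooth, with $\int f\chi^m=\int(\theta^m-m\chi\wedge\theta^{m-1})\geq0$. Suppose either that $P_\chi(\theta)<1$, or that there is $\delta>0$ such that
\[
\int_V\bigl((1-(m-p)\delta)\theta^p-p\chi\wedge\theta^{p-1}\bigr)\geq0
\]
for all $p$ and all $p$-dimensional subvarieties $V$. Then there is a K\"ahler form $\Omega\in[\theta]$ with
\[
\tr_\Omega\chi+f\chi^m/\Omega^m=1,\qquad P_\chi(\Omega)<1.
\]
\end{thm}

\subsection{Ideals and a B\'ezout inequality}

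All ideals are coherent ideal sheaves. We write $|\fa|^2=\sum|g_i|^2$ for local generators $g_i$ of $\fa$, and $Z(\fa)$ for its zero set.

\begin{defn}
A nonzero ideal $\fa$ has \emph{cost at most $D$} if there is a $D\omega$-psh function on $X$ which is locally $\log|\fa|^2+O(1)$. Such a function is a \emph{potential} of $\fa$. For $D\geq1$, a subvariety is \emph{$D$-defined} if it is $X$, or an irreducible component of $Z(\fa)$ for some $\fa$ of cost at most $D$.
\end{defn}

\noindent A finite sum of ideals of cost at most $D$ has cost at most $D$, by taking the maximum of potentials. Costs add under products. The next lemma is a K\"ahler version of an inequality in \cite{EL}.

\begin{lem}\label{lem:bezout}
Let $Z$ be a subvariety of dimension $m$, and let $\fa$ have cost at most $D$, with $Z\not\subset Z(\fa)$. Then, summing over the irreducible components $Z'$ of $Z\cap Z(\fa)$,
\[
\sum_{Z'}(D\al)^{\dim Z'}\cdot Z'\leq(D\al)^m\cdot Z.
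\]
\end{lem}

\begin{proof}
Blow up $\fa\mathcal O_Z$, and let $F$ be the exceptional Cartier divisor. Let $H$ be the pullback of $D\al$, and put $M=H-F$. On a resolution, $M$ contains a positive current with bounded potentials, so it is nef. Hence
\[
H^m\geq H^m-M^m=\sum_{i=0}^{m-1}H^i\cdot M^{m-1-i}\cdot F,
\]
and each component of $F$ contributes nonnegatively to each term. If $\dim Z'=i$, choose a component $F'$ of $F$ mapping onto $Z'$. Then $H^i\cdot M^{m-1-i}\cdot F'$ is $(D\al)^i\cdot Z'$ times the degree of $-F$ on a general fibre of $F'\to Z'$. This degree is a positive integer, because $-F$ is relatively ample.
\end{proof}

\section{Equations of controlled cost}

\noindent This section does not involve the J-equation. Its aim is to convert singularities of quasi-psh functions on a $D$-defined subvariety into ideals on $X$ of controlled cost.

\subsection{Multiplier ideals}

Let $\cJ(\varphi)$ be the ideal of germs $f$ with $|f|^2e^{-\varphi}$ locally integrable. We will use the following gluing procedure. Take finitely many charts $z_j$ onto balls of radius $4$, whose unit balls cover the manifold. Suppose that functions $u_j$ on $\{|z_j|<3\}$ satisfy $u_j\leq u_k+b$ on $\{|z_j|\leq2\}\cap\{|z_k|\leq1\}$, for all $j,k$. Put
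\begin{equation}\label{eq:glue}
u=\max\{u_j-b|z_j|^2:\ |z_j|\leq2\}.
\end{equation}
Indices with $|z_j|^2\geq3$ can be discarded. So $u$ is locally a finite maximum of functions $u_j-b|z_j|^2$, and $|u-u_k|\leq b$ on $\{|z_k|\leq1\}$.

Now take the charts from a form $\omega_0$ of unit scale. Let $\theta$ be a smooth closed real $(1,1)$-form with potentials $\tau_j$, and let $\varphi$ be $\theta$-psh. Define
\[
H_j=\Bigl\{f\in\mathcal O(\{|z_j|<3\}):\int|f|^2e^{-\varphi-\tau_j}\,d\lambda\leq1\Bigr\},\qquad
u_j=\log\sup_{f\in H_j}|f|^2-\tau_j,
\]
where $d\lambda$ is Lebesgue measure in the chart. Each $H_j$ is compact for locally uniform convergence. By Nadel's theorem it generates $\cJ(\varphi)$ \cite[Proposition 5.7]{Dem12}. By Cartan's theorem on bounded division, its elements are locally combinations of finitely many fixed ones, with uniformly bounded holomorphic coefficients. In particular $u_j=\log|\cJ(\varphi)|^2+O(1)$ locally.

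\begin{lem}\label{lem:bergman}
\begin{enumerate}
\item Suppose $|z_j(x)|\leq2$ and $|z_k(x)|\leq1$. Write $\tau_k-\tau_j=2\operatorname{Re}g$ near $x$, with $g$ holomorphic. For each $f\in H_j$, some $f'\in H_k$ has the same $1$-jet at $x$ as $C^{-1}e^gf$.
\item There is a $(\theta+C\omega_0)$-psh function $u=\log|\cJ(\varphi)|^2+O(1)$ such that $e^{u/2}$ is Lipschitz.
\end{enumerate}
\end{lem}

\begin{proof}
Lengths in two charts differ by a factor of at most $2$. So the $z_k$-ball of radius $1/4$ about $x$ lies in $\{|z_j|<3\}$, and $g$ is defined on it. Let $\zeta$ be a standard cut-off supported in this ball and equal to $1$ on the ball of half the radius. Solve $\bar\partial h=e^gf\bar\partial\zeta$ on $\{|z_k|<3\}$ by H\"ormander's estimate, with weight
\[
\varphi+\tau_k+(n+1)\log|z_k-z_k(x)|^2+|z_k|^2.
\]
Since $|e^g|^2e^{-\tau_k}=e^{-\tau_j}$, the weighted norm of $h$ is at most $C$. The logarithmic pole forces $h$ to vanish to second order at $x$. Thus $f'=C^{-1}(\zeta e^gf-h)$ proves (1).

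By (1), we can apply \eqref{eq:glue} to the $\theta$-psh functions $u_j$ with $b=C$. Each $\sup_{H_j}|f|$ is locally Lipschitz, so (2) follows.
\end{proof}

\begin{cor}\label{cor:multiplier}
If $\varphi$ is $D\omega$-psh on $X$, then $\cJ(\varphi)$ has cost at most $D+C$. In case (b), $\cJ(\varphi)\otimes L^k$ is globally generated for $k=\lceil D\rceil+n+2$.
\end{cor}

\begin{proof}
Case (a) is Lemma~\ref{lem:bergman}. In case (b), the class $(k-i-D)L-K_X$ is ample for $i\leq n$. Nadel vanishing gives $H^i(X,\cJ(\varphi)\otimes L^{k-i})=0$ for $i>0$, and Castelnuovo--Mumford regularity gives global generation. A generating set of sections provides a $k\omega$-psh potential.
\end{proof}

\subsection{Reduced equations and their Jacobians}\label{sub:jac}

Let $W$ be $D$-defined, of dimension $d$ and codimension $r$.

\begin{lem}\label{lem:reduced}
If $W\neq X$, there is an $nD\omega$-psh function whose multiplier ideal $\fb$ is contained in $I_W$ and equals $I_W$ at a general point of $W$. In particular, $\fb$ has cost at most $CD$.
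\end{lem}

\begin{proof}
Let $W$ be a component of $Z(\fa)$, and let $a$ be a $D\omega$-psh potential of $\fa$. On a log resolution of $\fa$, let $E_i$ be the divisors with image $W$. Let $a_i$ be the order of $\fa$ along $E_i$, and $k_i$ the order of the relative canonical divisor. The number $\lambda=\min(k_i+1)/a_i$ is the log canonical threshold of $\fa$ at a general point of $W$. It is at most $r$, because $\fa\subset I_W$.

Near a general point of $W$, the ideal $\cJ(\lambda a)$ is defined by the conditions $\operatorname{ord}_{E_i}f\geq\lfloor\lambda a_i\rfloor-k_i$. The largest of these integers is $1$, so $\cJ(\lambda a)=I_W$ there. It follows that $\fb=\cJ(\lambda a)$ vanishes on all of $W$.
\end{proof}

Let $\Sigma\subsetneq W$ be the set of points where the differentials of the germs of $\fb$ span a space of dimension less than $r$. It contains $\operatorname{Sing}W$. If $W=X$, put $\Sigma=\varnothing$.

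In case (a), $H_j$ and $\tau_j$ will from now on refer to the function of Lemma~\ref{lem:reduced} and to $\theta=nD\omega$. In case (b), choose $1\leq k\leq CD$ with $\fb\otimes L^k$ globally generated, taking $k=1$ if $W=X$. For $\ell_i\in H^0(L)$ with $\ell_0\neq0$, and $s_i\in H^0(\fb\otimes L^k)$, set
\begin{equation}\label{eq:frame}
F=\Bigl(\frac{\ell_1}{\ell_0},\dots,\frac{\ell_d}{\ell_0},\frac{s_1}{\ell_0^k},\dots,\frac{s_r}{\ell_0^k}\Bigr),\qquad
\Delta_F=\ell_0^N\,dF_1\wedge\dots\wedge dF_n,
\end{equation}
where $N=n(k+2)+1$. Then $\Delta_F$ is a holomorphic section of $K_X\otimes L^N$ vanishing on $\{\ell_0=0\}$. A point $x\in W$ lies outside $\Sigma$ exactly when $\Delta_F(x)\neq0$ for some $F$.

\begin{lem}\label{lem:jacobian}
There is an ideal $\fj$ of cost at most $CD$ with $Z(\fj)\cap W=\Sigma$.
\end{lem}

\begin{proof}
We may assume $W\neq X$. In case (b), take the ideal generated by all the $\Delta_F$. Its cost is at most $N+2$, since $K_X$ has a metric of curvature at most $2\omega$.

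In case (a), let $\fj$ be generated by $\fb$ and the $r\times r$ Jacobian minors of $r$-tuples in $\fb$. For a large constant $A$, put
\[
v_j=\log\sup_{f\in H_j^r}|df_1\wedge\dots\wedge df_r|^2-r\tau_j,\qquad w_j=\max(v_j,u_j+A),
\]
with the Euclidean norm of the chart. The function $w_j$ is $rnD\omega$-psh. By bounded division, it is locally $\log|\fj|^2+O(1)$.

Let $x,j,k$ be as in Lemma~\ref{lem:bergman}(1). If $w_j(x)=u_j(x)+A$, then $w_j(x)\leq w_k(x)+C$. Otherwise, choose $f\in H_j^r$ attaining $v_j(x)$. That lemma gives $f'\in H_k^r$ with $df_i'=C^{-1}e^g(df_i+f_i\,dg)$ at $x$. The terms involving $dg$ change $df_1\wedge\dots\wedge df_r$ by at most $C'\sup_{h\in H_j}|h(x)|$. If $A$ is large, this is at most half of its norm, because $v_j(x)\geq u_j(x)+A$. So again $w_j(x)\leq w_k(x)+C$. Now apply \eqref{eq:glue}.
\end{proof}

\subsection{From Lelong numbers on $W$ to ideals on $X$}

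We keep the notation of Section~\ref{sub:res}.

\begin{prop}\label{prop:extension}
Let $W$ be $D$-defined, and let $\psi$ be a $D_1\pi^*\omega$-psh function on $Y$. There is an ideal $\fc$ on $X$, of cost at most $C(D+D_1)$, such that $W\not\subset Z(\fc)$ and $\fc$ vanishes at every $x\in W_\reg$ with $\nu(\psi,x)\geq1$.
\end{prop}

\begin{proof}
If $W=X$, take $\fc=\cJ(n\psi)$. Assume that $r\geq1$.

\emph{Step 1: regularization.} Put $\theta=(d+2)D_1\pi^*\omega+\eta$. Apply Lemma~\ref{lem:bergman}(2) on $Y$, with a multiple of $\eta$ as the form of unit scale, to $m(d+2)\psi$ for a large integer $m$. Dividing the result by $m$ gives a $\theta$-psh function $\psi'$ on $Y$ with $e^{m\psi'/2}$ Lipschitz. Germs of $\cJ(m(d+2)\psi)$ vanish at $x$ to order at least $m(d+2)\nu(\psi,x)-d$. Hence $\nu(\psi',x)\geq d+1$ whenever $\nu(\psi,x)\geq1$.

\emph{Step 2: extension.} This is a weak form of the extension theorem of \cite{CT14}. Choose $0<\gamma\leq1/m$ and an $\eta$-psh function $G=\gamma\log\dist(\cdot,Y)^2+O(1)$ on $\widetilde X$; see \cite[Lemma 2.1]{DP}. Cover $\widetilde X$ by charts as in \eqref{eq:glue}, each of which either misses $Y$ or has a holomorphic retraction $p_i$ onto $Y$. Let $\rho_i$ be local potentials of $\theta$. For a large constant $A$, put
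\[
v_i=\max\{(\psi'+\rho_i)\circ p_i-\rho_i,\ G+A\},
\]
omitting the first entry if the chart misses $Y$. These functions are $\theta$-psh.

Suppose that the first entry is the larger one at a point $x$ with $|z_i(x)|\leq2$. Since $\gamma m\leq1$,
\[
e^{m\psi'(p_ix)/2}\geq c'e^{mA/2}\dist(x,Y).
\]
So $\dist(x,Y)\to0$ uniformly as $A\to\infty$. If $|z_k(x)|\leq1$, then $p_ix$ and $p_kx$ are both within $C'\dist(x,Y)$ of $x$. The Lipschitz bound gives $\psi'(p_kx)\geq\psi'(p_ix)-o(1)$. Thus \eqref{eq:glue} applies with $b=o(1)$. For $A$ large it gives a $(\theta+\eta)$-psh function $\widetilde\Psi$.

The function $\Psi=\widetilde\Psi+2e$ is bounded above, and descends to a $((d+2)D_1+2)\omega$-psh function on $X$. Near a point of $W_\reg$, choose coordinates $(w,u)\in\mathbb C^d\times\mathbb C^r$ centred there, with $W=\{u=0\}$ and $p_i(w,u)=(w,0)$. Then
\[
\Psi=\max\{\psi'(w),\gamma\log|u|^2\}+O(1).
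\]

\emph{Step 3: the ideal.} Let $\Psi_0$ be a $CD\omega$-psh potential of $\fb$. Put $\kappa=\gamma/(d+1)$ and $\fc=\cJ(\Psi+(r-\kappa)\Psi_0)$. By Corollary~\ref{cor:multiplier}, $\fc$ has the required cost. Near a general point of $W$, $\Psi$ is bounded and $\Psi_0=\log|u|^2+O(1)$, so $\fc$ is trivial there.

If $\nu(\psi,x)\geq1$, then near $x$ we have $\psi'\leq(d+1)\log|w|^2+O(1)$ and $\Psi_0\leq\log|u|^2+O(1)$. Integrating over $\{|u|\leq|w|^{1/\kappa}\}$ gives
\[
\int e^{-\Psi-(r-\kappa)\Psi_0}\geq c'\int|w|^{-2(d+1)}\,|w|^2\,d\lambda(w)=\infty.
\]
Hence $\fc$ vanishes at $x$.
\end{proof}

\section{A uniform Lelong number along optimal subvarieties}

\noindent We now construct a strict subsolution on each subvariety, and a supersolution on each optimal one. Comparing the two forces the subsolution to be singular. Throughout, we assume \eqref{eq:norm} and put
\[
\vep:=\frac{\sigma^{n-1}}{5n^2}.
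\]

\subsection{Subsolutions and supersolutions}

Let $W\subset X$ be a subvariety of dimension $d\geq1$, with $Y$, $\eta$ and $e$ as in Section~\ref{sub:res}. The following perturbation is essentially that of \cite{Liu2}.

\begin{lem}\label{lem:perturb}
For each $t\in(0,1)$ there is $0<t'\leq t^2$ with the following property. Put $\omega_t=(1+t)\pi^*\omega+t\eta$ and $\chi_t=\pi^*\chi+t'\eta$ on $Y$. Then $[\omega_t]$ contains a K\"ahler form $\theta$ with $\tr_\theta\chi_t<1$. In particular, Theorem~\ref{thm:chen} applies on $Y$, and
\[
m_t:=\int_Y(\omega_t^d-d\,\chi_t\wedge\omega_t^{d-1})>0.
\]
\end{lem}

\begin{proof}
By \eqref{eq:norm}, the class $(1+t)\al$ satisfies the numerical hypothesis of Theorem~\ref{thm:chen} on $X$, with $f$ a positive constant. So it contains a K\"ahler form $\Omega_t$ with $\tr_{\Omega_t}\chi<1$. For $\theta=\pi^*\Omega_t+t\eta$ we have $\tr_\theta\chi_t\leq\max_X\tr_{\Omega_t}\chi+dt'/t$. This is less than $1$ for small $t'$.
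\end{proof}

\begin{lem}\label{lem:sub}
If $d\geq2$, there is a $\pi^*\omega$-psh function $\varphi\not\equiv-\infty$ on $Y$ with the following property. Suppose that $Q$ is smooth and $\varphi-Q$ has a finite local maximum at $y\in W_\reg$. Then $A=(1-\vep)\omega+dd^cQ$ is positive on $T_yW$, and $\tr_{A|_\Pi}(\chi|_\Pi)\leq1$ for every proper subspace $\Pi\subset T_yW$.
\end{lem}

\begin{proof}
Put $M_t=m_t+\frac1{2d}\int\chi_t^d$. Since $\be-\sigma\al$ is nef, $\be^d\cdot W\geq\sigma^{d-1}\be\cdot\al^{d-1}\cdot W$. Therefore
\[
\lim_{t\to0}\frac{M_t}{\int\omega_t^d}\geq1-\mu(W)+\frac{\sigma^{d-1}\mu(W)}{2d^2}\geq\frac{\sigma^{n-1}}{2n^2}>2\vep.
\]
Fix $t$ so small that $M_t\geq2\vep\int\omega_t^d$ and $(1-2\vep)(1+2t)\leq1-\vep$.

At each $y\in Y$, consider $\mathcal K_y=\{A>0:P_{\chi_t}(A)\leq1\}$. Its elements satisfy $A\geq\chi_t$. It is closed, convex, and stable under adding semipositive forms. For a smooth strictly positive $(d-1,d-1)$-form $G$, set
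\[
h(G)=\inf_{A\in\mathcal K_y}A\wedge G,\qquad H(G)=\int_Yh(G).
\]
Then $h(G)$ is a continuous positive volume form. The functional $H$ is concave, and continuous in the uniform topology. We claim that
\begin{equation}\label{eq:dual}
\ell(G):=(1-2\vep)\int_Y\omega_t\wedge G\geq H(G)\qquad\text{if }G>0\text{ and }dd^cG=0.
\end{equation}

Let $\vartheta$ be a smooth positive volume form of mass $1$. Define $f$ by $f\chi_t^d=M_t\vartheta-\frac1{2d}\chi_t^d$. Theorem~\ref{thm:chen} gives a corresponding solution $\Omega\in[\omega_t]$, with $P:=P_{\chi_t}(\Omega)<1$. Let $\lambda_1\leq\dots\leq\lambda_d<1$ be the eigenvalues of $\chi_t$ relative to $\Omega$. Then
\[
(1-P)\Omega^d=f\chi_t^d+\lambda_1\Omega^d=f\chi_t^d+\frac{\chi_t^d}{\lambda_2\cdots\lambda_d}\geq M_t\vartheta.
\]
Hence $\int\vartheta/(1-P)\leq1/(2\vep)$. Two applications of Jensen's inequality give $\int P\vartheta\leq1-2\vep$ and $\int\vartheta/P\geq1/(1-2\vep)$. Also $P\Omega\in\mathcal K_y$ at each point, so
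\[
\int\omega_t\wedge G=\int\Omega\wedge G\geq\int h(G)/P.
\]
Letting $\vartheta$ approximate $h(G)/H(G)$ uniformly proves \eqref{eq:dual}.

By \eqref{eq:dual}, the open convex set $\{(G,a):G>0,\ a<H(G)\}$ misses the linear subspace $\{(G,\ell(G)):dd^cG=0\}$. The Hahn--Banach theorem gives a continuous linear form $S(G)-\lambda a$ which is positive on the first and zero on the second. Evaluating at $(\eta^{d-1},0)$ shows that $\lambda>0$, and we may take $\lambda=1$. Thus $S\geq H$ on positive forms, and $S=\ell$ on $dd^c$-closed forms. By the duality of Bott--Chern and Aeppli cohomology, as in \cite{Lam}, $S$ is a closed positive current of the form $(1-2\vep)\omega_t+dd^c\varphi_0$. Multiplying $G$ by positive functions shows that $S\wedge G\geq h(G)$ as measures.

Suppose that $\varphi_0-Q_0$ has a finite local maximum at $y$, with $Q_0$ smooth. We claim that $A_0=(1-2\vep)\omega_t+dd^cQ_0$ belongs to $\mathcal K_y$. If not, separation gives $G>0$ with $A_0\wedge G<h(G)$ at $y$. Extend $G$ with constant coefficients near $y$. Then $dd^c(\varphi_0-Q_0)\wedge G\geq h(G)-A_0\wedge G>0$ near $y$, which contradicts the maximum principle.

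Finally, put $\varphi=\varphi_0+(1-2\vep)te$. The current $(1-2\vep)(1+2t)\pi^*\omega+dd^c\varphi$ is the sum of $S$ and an effective divisor supported on $E$. The lemma follows from the choice of $t$ and from $\chi_t\geq\pi^*\chi$.
\end{proof}

\begin{lem}\label{lem:super}
Let $V$ be optimal. There is a smooth function $v$ on $V_\reg$, bounded below and tending to $+\infty$ at $\operatorname{Sing}V$, such that for every $x\in V_\reg$ and every $(1,1)$-form $B$ on $T_xV$,
\[
0<B\leq(1-\vep/2)\omega+dd^cv\quad\Longrightarrow\quad\tr_B(\chi|_V)\geq1+\vep/2.
\]
\end{lem}

\begin{proof}
Let $p=\dim V$, and apply Lemma~\ref{lem:perturb} to $V$. The constant $f_t=m_t/\int\chi_t^p$ is positive, and tends to $0$ with $t$ because $\mu(V)=1$. The corresponding solution $\Omega=\omega_t+dd^cv_0$ satisfies $\Omega\geq\chi_t$. Hence $\tr_\Omega\chi_t\geq1-f_t$.

Put $v=(1-\vep/2)(v_0-te)$. On $V_\reg$ we have $\Omega=\omega+dd^c(v_0-te)+2t\eta$. The hypothesis on $B$ therefore gives $(1-\vep/2)^{-1}B+2t\eta\leq\Omega$. Since $t'\leq t^2$,
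\[
1-f_t\leq\tr_\Omega\chi_t\leq(1-\vep/2)\tr_B(\chi|_V)+pt.
\]
It suffices to take $t$ small.
\end{proof}

\subsection{The comparison}

We use the method of doubling the variables \cite{CIL}. The second point is moved by translations in coordinates given by the equations of $W$, and a Jacobian weight keeps both points away from $\Sigma$.

\begin{prop}\label{prop:lelong}
Let $W$ be $D$-defined of dimension $d\geq2$, and let $\varphi$ be as in Lemma~\ref{lem:sub}. For every optimal $V\subsetneq W$ and every $x_0\in V_\reg\setminus\Sigma$,
\[
\nu(\varphi,x_0)\geq\frac{\vep}{CD}.
\]
\end{prop}

\begin{proof}
Let $\nu_0>\nu(\varphi,x_0)$. We show that $CD\nu_0\geq\vep/4$.

\emph{Step 1: frames.} In case (a), a \emph{frame} is a map $F=(w,f)$ on $\{|z_j|<3\}$, where $w$ consists of $d$ of the coordinates $z_j$ and $f\in H_j^r$. Let $\Delta$ be its Jacobian determinant, and put
\[
\varrho^2=|\Delta|^2\exp(-r\tau_j-C_1|z_j|^2).
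\]
The constant $C_1=C_1(n)$ will be chosen in Step 3. Such a frame is used only at base points $x$ with $|z_j(x)|\leq2$. If $r=0$, then $f$ is empty and $\Delta=1$.

In case (b) we use a single frame $F=(w,f)$, namely a map \eqref{eq:frame} with $\Delta_F(x_0)\neq0$. We put $\varrho=|\Delta_F|$, using the Fubini--Study metric and a metric on $K_X$ of curvature at most $2\omega$. In this case derivatives are computed in a fixed finite atlas.

In both cases the frames form a compact family, $f$ vanishes on $W$, $\varrho$ is bounded, and some frame has $\varrho(x_0)>0$. Where $\varrho>0$,
\begin{equation}\label{eq:curv}
dd^c\log\varrho^2\geq-CD\omega.
\end{equation}
Moreover, Cramer's rule gives, for $|y-x|\leq c'\varrho(x)$,
\begin{equation}\label{eq:ift}
\|DF(x)^{-1}\|\leq\frac{C'}{\varrho(x)},\qquad
\|DF(x)^{-1}DF(y)-\mathrm{Id}\|\leq\frac{C'|y-x|}{\varrho(x)}\leq\frac12.
\end{equation}
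In case (a) this uses the uniform bounds on the derivatives of elements of $H_j$. In case (b) it uses the choice of $N$, together with the fact that the first two derivatives of $F$ are $O(|\ell_0(x)|^{-k-2})$ on a ball of radius $c'|\ell_0(x)|$ about $x$.

Choose $c''>0$ small. Let $x\in W$ with $\varrho(x)>0$, and let $\xi\in\mathbb C^d$ with $|\xi|\leq c''\varrho(x)^2$. By \eqref{eq:ift} and the inverse function theorem, there is a unique $y=y(F,x,\xi)$ with $|y-x|\leq c'\varrho(x)$ and $F(y)=F(x)+(\xi,0)$. It satisfies
\begin{equation}\label{eq:dist}
|y-x|\leq2\,|DF(x)^{-1}(\xi,0)|\leq C'|\xi|/\varrho(x).
\end{equation}
As $\xi$ varies, $y$ describes a connected smooth $d$-dimensional piece of $\{f=0\}$ through $x$. Since $W\subset\{f=0\}$ has pure dimension $d$, it meets this piece in an open and closed subset. Hence $y\in W_\reg$.

\emph{Step 2: the maximum.} Let $v$ be as in Lemma~\ref{lem:super}. For $\delta>0$, consider triples $(F,x,\xi)$ as above with $x\in V_\reg$, and define
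\[
\Phi_\delta(F,x,\xi)=\varphi(y)-v(x)-\nu_0\log(|\xi|^2+\delta)+2\nu_0\log\varrho(x)^2.
\]
This function is upper semicontinuous. It tends to $-\infty$ as $\varrho(x)\to0$, or as $x$ approaches $\operatorname{Sing}V$. So it attains a maximum.

For $x=x_0$, the variable $\xi$ is a local coordinate on $W$, and $\nu(\varphi,x_0)<\nu_0$. Hence $\varphi(y)-\nu_0\log|\xi|^2$ is unbounded above, and $\max\Phi_\delta\to\infty$ as $\delta\to0$. Since $\varphi(y)-v(x)$ is bounded above, the maximizing triples satisfy
\begin{equation}\label{eq:small}
|\xi|=o(\varrho(x)^2),\qquad|y-x|=o(\varrho(x))\qquad(\delta\to0).
\end{equation}
In particular, the constraint on $\xi$ is inactive for small $\delta$.

\emph{Step 3: in case (a), the maximum has $|z_j(x)|<2$.} Suppose that $|z_j(x)|=2$, and choose $k$ with $|z_k(x)|\leq1$. Let $\Lambda=|df_1\wedge\dots\wedge df_r|(x)\geq|\Delta(x)|$. Cramer's rule and \eqref{eq:dist} give
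\[
|y-x|\leq C|\xi|\Lambda/|\Delta(x)|.
\]
Apply Lemma~\ref{lem:bergman}(1) to the components of $f$, recalling that $f(x)=0$, and then choose the largest Jacobian minor in the chart $z_k$. This produces a frame $F'=(w',f')$ with
\[
|\Delta'(x)|^2e^{-r\tau_k(x)}\geq C^{-1}\Lambda^2e^{-r\tau_j(x)}.
\]
Put $\xi'=w'(y)-w'(x)$. Then $|\xi'|\leq C|\xi|\Lambda/|\Delta(x)|=o(\Lambda^2)$, while $\varrho'(x)\geq c'\Lambda$. Together with \eqref{eq:small} and $f'(y)=0$, this shows that $(F',x,\xi')$ is an allowed triple with the same point $y$. Writing $R=\Lambda^2/|\Delta(x)|^2\geq1$, we find
\[
\Phi_\delta(F',x,\xi')-\Phi_\delta(F,x,\xi)\geq\nu_0\bigl(-\log(CR)+2\log(R/C)+6C_1\bigr).
\]
Here $C$ does not depend on $C_1$. For a suitable $C_1=C_1(n)$ the right-hand side is positive, which is a contradiction.

\emph{Step 4: the test function.} Let $(F,x,\xi)$ be a maximizing triple. The map $T=F^{-1}\circ(F+(\xi,0))$ is a local biholomorphism from $(X,x)$ to $(X,y)$ which preserves $W$. By \eqref{eq:ift} and \eqref{eq:small}, $dT(x)=\mathrm{Id}+o(1)$.

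Choose a holomorphic map $\varpi:(W,y)\to(V,x)$ with $\varpi\circ T=\mathrm{id}$ on $V$. For $y'\in W$ near $y$, the triple $(F,\varpi y',w(y')-w(\varpi y'))$ is allowed, and its associated point is $y'$. So $\varphi-Q$ has a local maximum at $y$, where
\[
Q(y')=v(\varpi y')-2\nu_0\log\varrho(\varpi y')^2+\nu_0\log\bigl(|w(y')-w(\varpi y')|^2+\delta\bigr).
\]
The last term is constant on $T(V)$. By \eqref{eq:curv}, it follows that $dd^c(Q\circ T)\leq dd^cv+CD\nu_0\,\omega$ on $V$.

Apply Lemma~\ref{lem:sub} to the subspace $\Pi=dT(T_xV)$, and let $B=T^*A$ on $T_xV$. We have $T^*\omega=\omega+o(1)$ and $T^*\chi=\chi+o(1)$ at $x$. Therefore
\[
0<B\leq(1-\vep+CD\nu_0+o(1))\,\omega+dd^cv,\qquad\tr_B(\chi|_V)\leq1+o(1).
\]
If $CD\nu_0<\vep/4$, this contradicts Lemma~\ref{lem:super} for small $\delta$.
\end{proof}

\section{Counting optimal subvarieties}

\noindent We combine the last two sections to cut down the optimal locus one step at a time.

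\begin{prop}\label{prop:cut}
There is $K=C\sigma^{1-n}\geq1$ with the following property. If $W$ is $D$-defined and $\dim W\geq2$, then some ideal $\fc_W$ of cost at most $KD$ vanishes on every optimal $V\subsetneq W$, but not on $W$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:extension} to $\psi=(CD/\vep)\varphi$, with $D_1=CD/\vep$, and let $\fc$ be the resulting ideal. By Proposition~\ref{prop:lelong}, $\fc$ vanishes on each optimal $V\subsetneq W$ which is not contained in $\Sigma$. The ideal $\fj$ of Lemma~\ref{lem:jacobian} vanishes on the remaining ones. Take $\fc_W=\fc\fj$.
\end{proof}

Following \cite{AV}, we now remove the dependence on the equations of $W$.

\begin{lem}\label{lem:AV}
For every subvariety $Z$ of dimension $m\geq2$, some ideal of cost at most $D_m:=K^{n-m+1}$ vanishes on every optimal $V\subsetneq Z$, but not on $Z$.
\end{lem}

\begin{proof}
Suppose not. Starting from $\fa_0=0$, we construct ideals $\fa_i$ for $1\leq i\leq n-m+1$, such that $\fa_i$ has cost at most $K^i$, vanishes on $Z$, and every component of $Z(\fa_i)$ containing $Z$ has dimension at most $n-i$. For $i=n-m+1$ this is absurd.

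Assume that $\fa_i$ is given, with $i\leq n-m$. Each component $W$ of $Z(\fa_i)$ containing $Z$ is $K^i$-defined. The ideal $\fc_W$ has cost at most $K^{i+1}\leq D_m$, and it vanishes on all optimal $V\subsetneq Z$. By our supposition, it vanishes on $Z$. Put $\fa_{i+1}=\fa_i+\sum_W\fc_W$. A component of $Z(\fa_{i+1})$ containing $Z$ is strictly contained in one of these $W$, so its dimension is at most $n-i-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For a subvariety $Z$, let $\mathcal N(Z)$ be the sum of $\al^p\cdot V$ over the optimal $p$-dimensional $V\subset Z$. Put $b_p=1$ and $b_m=D_{p+1}\cdots D_m$ for $m>p$. We show by induction on $m=\dim Z\geq p$ that
\[
\mathcal N(Z)\leq b_m\,\al^m\cdot Z.
\]
The case $m=p$ is trivial. For $m>p$, let $\fc$ be the ideal given by Lemma~\ref{lem:AV}. Every $V$ in the sum lies in a component $Z'$ of $Z\cap Z(\fc)$, of some dimension $i$ with $p\leq i<m$. Since $D_j$ decreases with $j$, we have $b_i\leq b_mD_m^{i-m}$. The induction hypothesis and Lemma~\ref{lem:bezout} give
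\[
\mathcal N(Z)\leq b_mD_m^{-m}\sum_{Z'}(D_m\al)^{\dim Z'}\cdot Z'\leq b_m\,\al^m\cdot Z.
\]
Taking $Z=X$ proves \eqref{eq:main}, because $b_n=K^{q(q+1)/2}$.

Finally, $\al^p\cdot V\geq2^{-p}$ for every $V$. This is Lelong's inequality in a chart centred on $V$ in case (a), and integrality in case (b). Enlarging $C_n$ gives the bound on the number.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:effective}]
The inequalities are necessary by \cite{LS}. If the equation is not solvable, then $\Gamma\leq0$ by \cite{Che}, and an optimal subvariety exists by \cite[Theorem 3]{Liu2}. It satisfies $\mu(V)\geq c$. Its degree is within the stated range, by Theorem~\ref{thm:main} and $\sigma\geq s/c$.
\end{proof}

\section{Sharpness}

\noindent We no longer assume \eqref{eq:norm}. The null locus of a nef and big class $L$ is the union of the positive-dimensional subvarieties $V$ with $L^{\dim V}\cdot V=0$.

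\subsection{Optimal subvarieties from null loci}

\begin{lem}\label{lem:null}
Let $L$ be nef and big on a projective $n$-fold. Suppose that its null locus $Z$ has pure dimension $p\geq1$, and that $L$ is numerically trivial on $Z$. Then there is a K\"ahler pair with $\Gamma=0$, $s\geq1$ and $c\leq n+1$, for which every component of $Z$ is optimal.
\end{lem}

\begin{proof}
Let $h$ be ample. By \cite[Theorem 1.1]{CT15}, for some $\delta>0$ the class $L-\delta h$ contains a positive current which is smooth outside $Z$. Put $\al=L+th$ and $\be=L+\lambda th$, with $t>0$ small. For $V$ of dimension $m$,
\[
\mu(V)=m+m(\lambda-1)x_V,\qquad x_V=\frac{th\cdot\al^{m-1}\cdot V}{\al^m\cdot V}.
\]
If $V\subset Z$, then $x_V=1$. Otherwise $(L-\delta h)\cdot\al^{m-1}\cdot V\geq0$, so $x_V\leq t/\delta$.

Choose $\lambda=n(1-x_X)/(p-nx_X)$, which tends to $n/p>1$ as $t\to0$. Then $c=p\lambda\in[n,n+1]$, and $\be-\al$ is ample. Subvarieties of $Z$ have slope $m\lambda\leq c$, with equality for the components. All other proper subvarieties have slope at most $n-1+O(t)<c$.
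\end{proof}

\subsection{Many optimal curves on one manifold}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(1)]
First let $p=1$ and $n\geq3$. Let $\mathcal E$ be an elliptic curve, with a point $a\neq0$. Write the points of $A=\mathcal E^n$ as $(z_1,z_2,z_3,y)$, where $y\in\mathcal E^{n-3}$. Let $X$ be the blow-up of $A$ along the disjoint submanifolds
\[
Z_1=\{z_2=z_3=0\},\qquad Z_2=\{z_1=0,\ z_3=a,\ y=0\},
\]
with exceptional divisors $E_1,E_2$.

For $k\geq1$, consider the elliptic curve $F=\{(x,x,kx,0)\}$ and the map $g:X\to A/F$. The submanifold $Z_1$ is the transverse intersection of the divisors $\{z_2=0\}$ and $\{z_3=kz_2\}$. Likewise, $Z_2$ is the transverse intersection of $\{z_1=0\}$, $\{z_3=kz_1+a\}$ and the divisors $\{y_j=0\}$. Let $M_i$ be the pullback to $X$ of the sum of the divisors listed for $Z_i$. It has degree $1$ on the strict transform of each translate of $F$.

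The class $M_i-E_i$ is nef. Indeed, the strict transforms of the listed divisors in the blow-up of $Z_i$ have no common point. So any curve in $X$ has nonnegative intersection with the pullback of one of them, and the remaining summands of $M_i$ are nef. Put $L_0=M_1+M_2-E_1-E_2$.

A translate of $F$ meets each $Z_i$ in at most one reduced point. The translates meeting both correspond to the $k^2$ solutions of $kx=a$; call them special. A fibre of $g$ consists of the strict transform of a translate, and of projective spaces on which $L_0$ is the hyperplane class. On the strict transform, $L_0$ has degree $0$ if the translate is special, and positive degree otherwise.

Let $P$ be ample on $A/F$, and put $L=L_0+g^*P$. If $\dim V=m$ and $\dim g(V)=i$, then
\[
L^m\cdot V\geq(P^i\cdot g(V))\,(L_0^{m-i}\cdot V_b),
\]
where $V_b$ is a general fibre of $V\to g(V)$. This is positive unless $V$ is the strict transform of a special translate. So $L$ is nef and big, and its null locus consists of $k^2$ curves. Lemma~\ref{lem:null} applies, and $\sigma=s/c\geq1/(n+1)$.

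For general $p\leq n-2$, take this example in dimension $n-p+1$, and multiply it by $\mathbb P^{p-1}$, adding the hyperplane class to both $\al$ and $\be$. As in Lemma~\ref{lem:perturb}, the first factor has K\"ahler forms $\Omega_t\in(1+t)\al$ with $\tr_{\Omega_t}\chi<c$. Taking product metrics and letting $t\to0$ shows that all slopes on the product are at most $c+p-1$. Slopes are additive under products. So the product has slope $c+p-1\leq n+1$, and the products of the $k^2$ curves with $\mathbb P^{p-1}$ are optimal. We still have $s\geq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(2)]
For $p\leq n-2$, take one of the examples above. For $p=n-1$, apply Lemma~\ref{lem:null} to the blow-up of an abelian variety at a point, with $L$ the pullback of an ample class. In each case there is a map with connected fibres onto an abelian variety which contracts an optimal $p$-dimensional subvariety to a point. Rescale the pair so that $\al$ satisfies Definition~\ref{def:large}(a).

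Now pull back by isogenies of degree $N\to\infty$. This preserves condition (a) and the nef threshold, and each subvariety has the same slope as its image. The volume is multiplied by $N$, and the contracted optimal subvariety has $N$ distinct lifts.
\end{proof}

\subsection{The role of the nef threshold}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(3)]
Take a K3 surface whose N\'eron--Severi lattice has a basis $F,S,v$ with $F^2=S^2=F\cdot v=S\cdot v=0$, $F\cdot S=1$ and $v^2=-16$; see \cite[Corollary 2.9]{Mor}. After changing the basis by an isometry, we may assume that $F$ is nef. The isotropic class $2F+4S+v$ has even intersection with every class. Let $F'$ be its nef image under the Weyl group. A direct computation shows that the classes orthogonal to $F$ or to $F'$ have square divisible by $4$. So $\al=F+F'$ is ample, the elliptic fibration $|F|$ has irreducible fibres, and $F'\cdot R\geq2$ for every $(-2)$-curve $R$.

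Every real class $\xi$ with $\xi^2\geq1$ and $0<\xi\cdot F'\leq1$ is ample. Indeed, for a $(-2)$-curve $R$, put $x=(R\cdot F')/(\xi\cdot F')\geq2$. The class $R-x\xi$ is orthogonal to $F'$, so $(R-x\xi)^2\leq0$. This gives $2x\,\xi\cdot R\geq x^2-2>0$.

The class $R_k=S+(8k^2-1)F+kv$ has $R_k^2=-2$ and $R_k\cdot F=1$, so it is a section of $|F|$. These classes are distinct, so $\al\cdot R_k\to\infty$. The class $\gamma_k=R_k+2F$ is nef, with $\gamma_k^2=2$ and $\gamma_k\cdot R_k=0$. Put
\[
c_k=2\gamma_k\cdot\al/\al^2,\qquad\be_k=c_k\al-\gamma_k.
\]
Then $\be_k\cdot\al=\gamma_k\cdot\al$, $\be_k^2=2$ and $\be_k\cdot F'=1$. By the criterion above, $\be_k-\al/(2\gamma_k\cdot\al)$ is ample for large $k$.

The pair $(\al,\be_k)$ has $c=c_k$. Since $c_k\al-\be_k=\gamma_k$ is nef and vanishes on $R_k$, we have $\Gamma=0$ and $R_k$ is optimal. Finally,
\[
\sigma_k\geq\frac{\al^2}{4(\gamma_k\cdot\al)^2}=\frac{\al^2}{4(\al\cdot R_k+2\al\cdot F)^2},
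\]
which gives the stated lower bound.
\end{proof}

\end{document}
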